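\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}\def\OO{{\mathbb O}}\def\GG{{\mathbb G}}
\def\sE{{\mathcal E}}\def\sF{{\mathcal F}}\def\sO{{\mathcal O}}
\def\sQ{{\mathcal Q}}\def\sX{{\mathcal X}}\def\sY{{\mathcal Y}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\G{\Gamma}\def\s{\sigma}
\def\tK{\widetilde K}\def\tQ{\widetilde Q}
\def\tU{\widetilde U}\def\tY{\widetilde Y}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Proj}{Proj}

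\begin{document}
\title{Smooth limits of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sF$ be the variety of Borel subgroups of a complex semi-simple
group $G$. Weber and Wi\'sniewski proved that $\sF$ is rigid in smooth
families of Fano varieties and asked whether, for simple $G$, it is rigid
in all smooth projective families. We show that it is not in types $A_n$
($n\ge2$), $B_3$ and $D_n$. We then find, for every $G$, all the smooth
projective limits of $\sF$ whose anticanonical class is nef. They
correspond to the conjugacy classes of those groups of automorphisms of
the Dynkin diagram that are generated by transpositions. In particular,
for simple $G$ the variety $\sF$ is rigid among weak Fano varieties unless
the type is $A_2$, $A_3$ or $D_n$. Each of these has exactly one further
weak Fano limit, except that triality gives $D_4$ a second.
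\end{abstract}

\section{Introduction}
The ground field is $\C$. We fix a semi-simple group $G$, with Dynkin
diagram $I$ and flag variety $\sF=G/B$.

Suppose that $\sX\to\Delta$ is a smooth projective morphism to a smooth
curve, that $0\in\Delta$ and that the fibres over all other points are
isomorphic to $\sF$. Then we call the fibre over $0$ a \emph{limit} of
$\sF$. Limits of other varieties, and of vector bundles on a fixed
variety, are defined in the same way. A \emph{transposition} is an
automorphism of $I$ that exchanges two nodes and fixes the rest. We shall
prove two theorems.

\begin{theorem}\label{main}
The isomorphism classes of limits $X$ of $\sF$ with $-K_X$ nef are in
bijection with the conjugacy classes of subgroups $\G\subseteq\Aut(I)$
that are generated by transpositions. The nef cone of $X$ is a fundamental
domain for the action of $\G$ on the nef cone of $\sF$, and the trivial
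group corresponds to $\sF$.
\end{theorem}

A transposition exchanges two isolated nodes, or the ends of a component
$A_2$ or $A_3$, or the ends of two arms of length one in a component
$D_n$. So, counting $\sF$ itself, there are three such limits in type
$D_4$, two in types $A_2$, $A_3$ and $D_n$ ($n\ge5$), and one in every
other simple type. For $(\P^1)^k$ there is one for each partition of $k$.

\begin{theorem}\label{nonrigid}
If $G$ has type $A_n$ $(n\ge2)$, $B_3$ or $D_n$ $(n\ge4)$ then $\sF$ has a
limit that is not isomorphic to $\sF$.
\end{theorem}

Hwang and Mok \cite{HM1,HM2} proved that a rational homogeneous variety of
Picard number one has no limit but itself, with one exception \cite{PP}.
For higher Picard number the known rigidity theorems assume that the limit
is Fano; see \cite{Li}. Under that assumption the rigidity of $\sF$ is due
to Weber and Wi\'sniewski \cite{WW}, who deduce it from the
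characterization of $\sF$ in \cite{OSWW}. Watanabe \cite{Wa} has since
shown that $\sF$ is the only Fano variety of its homotopy type. Remark 3.1
of \cite{WW} asks whether the Fano assumption can be dropped when $G$ is
simple. Theorem \ref{nonrigid} says that it cannot, and Theorem \ref{main}
says exactly what happens when ``ample'' is relaxed to ``nef''. We do not
decide whether the simple types missing from Theorem \ref{nonrigid} have
limits on which $-K$ is not nef.

Several of the examples come from known constructions. For odd $n$, and in
types $B_3$ and $D_n$, we split the flags of subbundles that are
classified in \cite{MOS}; for odd $n$ the same splitting is applied to a
partial flag variety in \cite[Example 3.2]{WW}. The threefold of type
$A_2$ is one of the almost del Pezzo threefolds of \cite{JP}, and
specializations of rank two bundles on $\P^2$ were studied in \cite{St}.
The limits of $(\P^1)^k$ are products of varieties of lattice chains, as
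in \cite{PR}. The examples for even $n\ge4$ and the one attached to
triality appear to be new.

We prove Theorem \ref{nonrigid} first. Next we show that each new wall of
the nef cone is the mirror of a reflexion that preserves the volume
polynomial. This polynomial is a product of coroots, which forces the
reflexion to be a transposition. The remaining walls give
$\P^1$-fibrations, and these make $X$ a flag bundle. The classification
then becomes a problem about vector bundles, whose hardest case is that of
triality.

Our convention is that $\P(E)$ is the bundle of lines in $E$. The bundle
of complete flags in $E$ is $\Fl(E)$.

\section{Limits of homogeneous bundles}\label{bundles}
\begin{lemma}\label{aut}
Suppose that $G$ is simple and that $X\to Y$ is a contraction with
$\dim Y>0$. If a non-trivial connected group acts faithfully on $X$ over
$Y$ then $X\not\cong\sF$.
\end{lemma}
\begin{proof}
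The group $\Aut^0(\sF)$ is the adjoint group of $G$ \cite{De}. Every
contraction of $\sF$ is a projection to a homogeneous space, on which this
simple group acts faithfully unless the space is a point.
\end{proof}

\begin{proposition}\label{tangent}
For every $n\ge2$ the tangent bundle $T$ of $\P^n$ has a limit $T_0$ with
a non-scalar endomorphism. If $n=2$ there is an exact sequence
$0\to\sO(2)\to T_0\to\mathcal I_p(1)\to0$ for some point $p$.
\end{proposition}
\begin{proof}
A skew form of maximal rank on $\C^{n+1}$ defines $\theta:T\to\sO(2)$. Let
$t$ be the coordinate on $\Delta=\A^1$.

If $n$ is odd then $\theta$ is surjective. The kernel of
$(\theta,t):T\oplus\sO(2)\to\sO(2)$ is $T$ for $t\ne0$ and is
$\ker\theta\oplus\sO(2)$ for $t=0$.

If $n$ is even then the radical of the form is a point $p$ of $\P^n$, and
it defines $\s:\sO(1)\to T$. Both $\s$ and $\theta$ vanish exactly at the
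reduced point $p$, and $\theta\s=0$. Choose a linear form $z$ with
$z(p)\ne0$ and consider the complex
$$\sO(1)\xrightarrow{(\s,\,z,\,t)}T\oplus\sO(2)\oplus\sO(1)
\xrightarrow{(\theta,\,t,\,-z)}\sO(2)$$
on $\P^n\times\A^1$. Neither map vanishes anywhere, so the cohomology is a
vector bundle. For $t\ne0$ the map $\eta\mapsto(\eta,-\theta(\eta)/t,0)$
identifies it with $T$. For $t=0$ the second and third summands give
non-zero maps $\sO(2)\to T_0\to\sO(1)$ whose composite is zero. So
$T_0\to\sO(1)\xrightarrow{z}\sO(2)\to T_0$ is non-zero and nilpotent. The
image of $T_0$ in $\sO(1)$ is $\mathcal I_p(1)$. If $n=2$ the kernel is
reflexive of rank one and degree $2$.
\end{proof}

Now take a non-degenerate quadratic space $V$ of dimension $2n\ge6$. Let
$S$ be one family of its maximal isotropic subspaces and $U$ the
tautological bundle on $S$. By Bott's theorem $H^0(U^\vee)=V$ and $U^\vee$
has no higher cohomology, so that $U$ has no cohomology at all. A vector
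$v\in V$ is nowhere zero as a section of $U^\vee$ if and only if it is not
isotropic. Fix such a vector and put $U'=U\cap v^\perp$. On $S\times\A^1$
define the bundle
\begin{equation}\label{Utilde}
\tU=\{(u,z)\in U\oplus\sO:\langle u,v\rangle=tz\}.
\end{equation}
It exhibits $U'\oplus\sO$ as a limit of $U$.

\begin{proof}[Proof of Theorem \ref{nonrigid}]
In type $A_n$ we have $\sF=\Fl(T)$ and in type $D_n$ we have $\sF=\Fl(U)$.
Lemma \ref{aut} applies to the limits $\Fl(T_0)$ and $\Fl(U'\oplus\sO)$.

In type $B_3$ let $Q$ be the quadric of null lines $[u]$ in the imaginary
octonions. Then $\sF$ is the bundle of isotropic flags in the orthogonal
bundle on $Q$ with fibre $u^\perp/u$. This has an isotropic subbundle $C$
of rank two, given by the imaginary $y$ with $uy=0$, and so its structure
group reduces to a parabolic subgroup. Conjugating the transition
functions by a suitable central cocharacter of a Levi subgroup degenerates
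it, as an orthogonal bundle, to $C\oplus\sO\oplus C^\vee$. There is a
non-trivial action of $\GG_m$ over $Q$ on the isotropic flags in this
bundle, and Lemma \ref{aut} applies again.
\end{proof}

\section{Mirrors and the nef cone}
From now on $X$ is the special fibre of $\pi:\sX\to\Delta$, the other
fibres $X_t$ are isomorphic to $\sF$ and $-K_X$ is nef. Say $\dim X=d$. We
replace $\Delta$ by an \'etale neighbourhood of $0$ whenever this is
convenient.

Hodge numbers are constant, so $H^1(\sO_X)=H^2(\sO_X)=0$. Therefore we can
identify $\Pic(X)$, $\Pic(\sX)/\Pic(\Delta)$ and $\Pic(\sF)$, compatibly
with intersection numbers and canonical classes. This lattice has the
fundamental weights $\varpi_i$ as a basis, the dual basis consists of the
simple coroots $\a_i^\vee$, and $-K=2\rho=2\sum\varpi_i$. We write
$x_i(L)=L.\a_i^\vee$. Ampleness is an open condition, so the nef cone of
$X$ lies in the Weyl chamber $\{x_i\ge0\text{ for all }i\}$, which is the
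nef cone of $\sF$. Weyl's dimension formula gives
$$\vol(L):=L^d=d!\prod_{\b^\vee>0}\frac{L.\b^\vee}{\rho.\b^\vee}.$$
This factorization is also central in \cite{OSWW}, \cite{GSB} and
\cite{Wa}.

\begin{lemma}\label{diagram}
A linear automorphism $s$ of $\Pic(\sF)_\Q$ that preserves $\vol$ and
$\rho$ comes from $\Aut(I)$.
\end{lemma}
\begin{proof}
By unique factorization $s$ permutes the linear forms
$\b^\vee/(\rho.\b^\vee)$. It preserves the chamber containing $\rho$, and
so permutes the walls of that chamber. Since $\rho.\a_i^\vee=1$ it
permutes the simple coroots. So it preserves the coroot lattice, and then
the set of coroots, because these are primitive vectors. The strings of
coroots determine the Cartan matrix.
\end{proof}

Since $\vol(\rho)>0$ the class $-K_X$ is nef and big. So the cone, base
point free and vanishing theorems \cite{KM} have the following
consequences. The cone of curves of $X$ is spanned by finitely many
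rational curves. A nef line bundle $A$ has no higher cohomology and is the
pullback of an ample line bundle under a contraction $\phi:X\to Y$. The
formation of $\sY=\Proj\bigoplus_m\pi_*\sO(mA)$ commutes with base change,
so that $\phi$ extends to a contraction $\Phi:\sX\to\sY$. Here $\sY$ is
flat over $\Delta$, and on each $X_t$ the map $\Phi$ is the contraction
defined by $A$.

We shall often use \emph{Fujita's lemma} \cite[Lemma 2.12]{Fu2}. Suppose
that $f$ is a projective, surjective and equidimensional morphism from a
smooth variety to a normal one, that $L$ is $f$-ample and that the general
polarized fibre is $(\P^m,\sO(1))$. Then the base is smooth and $f$ is the
projective bundle defined by $f_*L$.

\begin{lemma}[{\cite[Proposition 2.1]{Wa}}]\label{curves}
The fibres of the contraction of an extremal ray of $X$ have dimension at
most $1$.
\end{lemma}
\begin{proof}
A positive definite Weyl-invariant quadratic form vanishes in $H^4(\sF)$.
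So $\sum L_j^2=0$ in $H^4(X)$ for some real basis $(L_j)$ of $H^2(X)$. On
a surface contracted to a point the $L_j$ would be multiples, not all
zero, of one ample class. This is impossible.
\end{proof}

The next proof gets a reflexion from a flop of the total space. For
varieties with trivial canonical class this idea is familiar; see
\cite{Wi} and \cite{Ma}.

\begin{proposition}\label{rays}
Each extremal ray $R$ of $X$ is of one of two kinds.
\begin{enumerate}
\item $R$ is spanned by some $\a_i^\vee$ and its contraction extends to a
$\P^1$-bundle structure on $\sX$.
\item $R$ is spanned by $\g=\a_b^\vee-\a_a^\vee$ for some transposition
$(a\,b)$. Its locus is a prime divisor $D\in|\varpi_a-\varpi_b|$, and
every point of $D$ lies on a curve of class $\g$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $A$ general in the facet of the nef cone that is dual to $R$, and
take $\phi,\Phi$ as above. If this facet lies in a wall $x_i=0$ then
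$\Phi$ restricts to the $i$th $\P^1$-fibration of $\sF$. Lemma
\ref{curves} and Fujita's lemma, with $L=\varpi_i$, give (1).

Otherwise $A$ is ample on $X_t$ for $t\ne0$, and $\phi$ is birational. A
rational curve $C$ in $R$ moves in $\sX$ in a family of dimension at least
$d-2-K_X.C$ \cite[II.1.2]{Ko}. The members of this family lie in fibres of
$\phi$, so only finitely many pass through any point. They therefore sweep
out a proper subvariety of $X$ of dimension at least $d-1-K_X.C$. So
$K_X.C=0$ and $\phi$ is divisorial. Its exceptional locus is a prime
divisor $D$ with $D.R<0$, and $Y$ is $\Q$-factorial \cite[3.36]{KM}.

Thus $\Phi$ is a flopping contraction. Let $\Phi^+:\sX^+\to\sY$ be its
flop \cite{BCHM} and $\phi^+:X^+\to Y$ the special fibre. The pair
$(\sX^+,X^+)$ is crepant to $(\sX,X)$ and so is plt. Hence $X^+$ is normal
\cite[5.51]{KM} and $\phi^+$ is crepant and birational. It is not an
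isomorphism, since $\Phi^+$ is not. As $Y$ is $\Q$-factorial, some
non-zero effective exceptional divisor on $X^+$ is anti-ample over $Y$. As
$X$ is smooth, $D$ is the only exceptional divisor over $Y$ with
discrepancy zero. It follows that $X$ and $X^+$ are both isomorphic over
$Y$ to
$$\Proj_Y\bigoplus_{m\ge0}\{g\in\sO_Y:\operatorname{ord}_D(g)\ge m\}.$$

For $L\in\Pic(\sX)_\Q$ let $s(L)$ be the restriction to $X^+=X$ of its
strict transform. Then $s$ is the identity on the hyperplane $R^\perp$,
which contains $\rho$, and it exchanges the two sides of this hyperplane.
It preserves $\vol$, because $\sX^+$ is flat over $\Delta$ and has the
same general fibre as $\sX$. By Lemma \ref{diagram}, $s$ is a
transposition $(a\,b)$. We name $a$ and $b$ so that $\g$ spans $R$.

The class $s(L)-L$ is trivial on $X-D$, so $D=k(\varpi_a-\varpi_b)$ for
some integer $k>0$. Cut $X$ by $d-2$ general very ample divisors from $Y$.
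This gives a smooth surface on which $D$ cuts a reduced sum of
$(-2)$-curves. If one of these has class $l\g$ then $-2kl=D.l\g\ge-2$, so
$k=l=1$. These curves cover a dense subset of $D$. Their specializations
remain irreducible, because $\g$ is extremal and primitive.
\end{proof}

For each ray of the second kind draw an arrow $a\to b$. Let $\G$ be the
group generated by the corresponding transpositions. A node is
\emph{initial} if no arrow ends there.

\begin{theorem}\label{cone}
The arrows form disjoint oriented paths, and the nef cone of $X$ is the
simplicial cone
$$\{x_i\ge0\text{ for $i$ initial},\quad x_a\le x_b\text{ for }a\to b\}.$$
The conjugacy class of $\G$ depends only on $X$, and $\G=1$ if and only if
$X\cong\sF$.
\end{theorem}
\begin{proof}
Two arrows $a\to b$ and $a'\to b'$ belong to distinct prime divisors, so
$(\varpi_a-\varpi_b).(\a_{b'}^\vee-\a_{a'}^\vee)\ge0$. That is, $a\ne a'$
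and $b\ne b'$. There is no oriented cycle, since $X$ has an ample class.
By Proposition \ref{rays} the nef cone is the part of the Weyl chamber
where the inequalities $x_a\le x_b$ hold, and this is the cone stated.

By Lemma \ref{diagram} the identification of $\Pic(X)$ with $\Pic(\sF)$ is
unique up to $\Aut(I)$. Finally, $\G=1$ if and only if $X$ is Fano, and
then $X\cong\sF$ by \cite{WW}.
\end{proof}

So $\G$ is the product of the symmetric groups of the paths, and the nef
cone is a fundamental domain for it. Note that the number of arrows is the
dimension of the span of the $K_X$-trivial curves. We call $\G$ the
\emph{type} of $X$. It remains to show that each type occurs exactly once.

\section{Flag bundles}
\begin{lemma}\label{product}
Suppose that $I=I_1\sqcup I_2$, where each $I_j$ is a $\G$-stable union of
components. Then $X=Y_1\times Y_2$, where $Y_j$ is a limit of the flag
variety of $I_j$ and $-K_{Y_j}$ is nef.
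\end{lemma}
\begin{proof}
Write an ample class as $A=A_1+A_2$ with $A_j$ supported on $I_j$. Each
$A_j$ is nef, by Theorem \ref{cone}, and so defines $\sX\to\sY_j$. The map
$X\to Y_1\times Y_2$ is finite and its target is normal. By flatness its
source and target have the same dimension and the same degree with respect
to $A$. So it is an isomorphism, and the $Y_j$ are smooth.
\end{proof}

Conversely, a product of limits is a limit. So four cases remain: $A_1^k$
with $\G=\mathfrak S_k$; $A_2$ with $|\G|=2$; $D_n$ ($n\ge3$, where
$D_3=A_3$) with $|\G|=2$; and $D_4$ with $\G=\mathfrak S_3$.

The next lemma is a case of the theorem of Grojnowski and Shepherd-Barron
\cite[Theorem 1.1]{GSB} that a projective scheme with several
$\P^1$-fibrations is a flag bundle. In our situation their family of
Bott--Samelson varieties gives a short proof.

\begin{lemma}\label{flag}
Suppose that the nodes $1,\dots,m$ are initial and form, in this order, a
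subdiagram $A_m$. Let $\Phi:\sX\to\sY$ contract
$\a_1^\vee,\dots,\a_m^\vee$. Then $\sY$ is smooth over $\Delta$, the sheaf
$\sE=\Phi_*\varpi_1$ is locally free and $\sX=\Fl(\sE)$.
\end{lemma}
\begin{proof}
Let $\Phi_j:\sX\to\sY_j$ contract $\a_1^\vee,\dots,\a_j^\vee$. Fix a
reduced word for the longest element of the Weyl group of $A_j$. For
$x\in\sX$ let $Z(x)$ be the variety of chains that start at $x$ and move
along the fibres of the $\P^1$-bundles of Proposition \ref{rays} in the
order given by this word. The $Z(x)$ are irreducible and form a smooth
projective family over $\sX$. Pushing them forward by the end point map
gives a morphism $c$ from $\sX$ to a Chow variety \cite[I.3.21, I.6.8]{Ko}.

For $x\notin X$ the cycle $c(x)$ is the fibre of $\Phi_j$ through $x$. So
$c$ contracts the classes $\a_1^\vee,\dots,\a_j^\vee$, and is constant on
every fibre of $\Phi_j$. Since $x$ always lies on $c(x)$, it follows that
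$\Phi_j$ is equidimensional.

Then $\sY_{j-1}\to\sY_j$ is equidimensional too, with general fibre
$\P^j$ polarized by $\varpi_j$. By Fujita's lemma and induction it is a
projective bundle. So $\Phi$ and $\sY\to\Delta$ are smooth. The fibres of
$\Phi$ are Fano, so by \cite{WW} they are all flag varieties of type
$A_m$. The lemma follows.
\end{proof}

\begin{proposition}\label{lines}
$(\P^1)^k$ has exactly one limit of type $\mathfrak S_k$.
\end{proposition}
\begin{proof}
Consider the chains of $\C[w]$-modules
$\C[w]^2=M_0\supset\dots\supset M_k$ with
$M_{j-1}/M_j\cong\C[w]/(w-jt)$. They form a tower of $\P^1$-bundles over
$\A^1$ whose fibre for $t\ne0$ is $(\P^1)^k$. The class
$\rho=\det(M_0/M_k)$ is globally generated. For $t=0$ and $0<j<k$ we get a
$K$-trivial curve by taking $M_{j+1}=wM_{j-1}$ and varying only $M_j$.
These $k-1$ curves are independent, so the type is $\mathfrak S_k$.

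For uniqueness suppose that the path is $1\to2\to\dots\to k$, with
$k\ge2$. Contracting $\a_1^\vee$ gives $X=\Fl(E)\to X'$, where
$c_1(E)=c_2(E)=0$. The variety $X'$ is a limit of type
$\mathfrak S_{k-1}$, so is unique by induction. The prime divisor in
$|\varpi_1-\varpi_2|$ gives a section of $E(-\varpi_2)$ with no divisorial
zeros. Since $\varpi_2^2=0$ it has no zeros at all. So there is an
extension
$$0\to\sO(\varpi_2)\to E\to\sO(-\varpi_2)\to0.$$
It is enough to show, by induction, that its class spans
$H^1(X',2\varpi_2)$.

For $k=2$ this group is zero. For $k\ge3$ write $X'=\Fl(E')\to X''$, so
that the group is $H^1(\Sym^2E')$. There is an exact sequence
$$0\to E'(\varpi_3)\to\Sym^2E'\to\sO(-2\varpi_3)\to0.$$
The induction hypothesis gives $H^1(E'(\varpi_3))=0$. Also
$h^1(-2\varpi_3)=1$, since $-2\varpi_3$ is the relative canonical class of
a $\P^1$-bundle. So the group has dimension at most $1$. If $E$ were split
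then $X\to X'$ would have a section on which $\varpi_1=\varpi_2$. Then
$\rho$ would restrict to $2\varpi_2+\varpi_3+\dots+\varpi_k$, which is not
nef on $X'$.
\end{proof}

\begin{proposition}\label{plane}
In type $A_2$ there is exactly one limit with $|\G|=2$.
\end{proposition}
\begin{proof}
The bundle $T_0$ on $\P^2$ of Proposition \ref{tangent} is globally
generated. Its universal quotient line bundle is $\rho$, so $\Fl(T_0)$ is
such a limit.

Conversely, suppose that $1\to2$. Then $X=\Fl(E)$ over a limit of $\P^2$,
which is $\P^2$, and $c_1(E)=c_2(E)=1$. The prime divisor in
$|\varpi_1-\varpi_2|$ gives a section of $E(-1)$ with isolated zeros, and
$c_2(E(-1))=1$. So $E$ is a non-split extension of some $\mathcal I_p$ by
$\sO(1)$. Finally, $\Ext^1(\mathcal I_p,\sO(1))=\C$.
\end{proof}

In type $D_n$ we number the nodes as usual and keep the notation of
Section \ref{bundles}. On $\sF=\Fl(U^\vee)$ the determinants of the
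universal quotients are
$\varpi_1,\dots,\varpi_{n-2},\varpi_{n-1}+\varpi_n$ and $2\varpi_n$. So if
$E$ is a nef limit of $U^\vee$ then $\rho$ is nef on $\Fl(E)$.

\begin{lemma}\label{langton}
A nef limit $E$ of $U^\vee$ is isomorphic to $U^\vee$ or to
$U'^\vee\oplus\sO$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{cone} to $\Fl(E)$. If $\G=1$ then $E\cong U^\vee$. (For
$n=4$ the two spinor bundles on $S$ are distinguished by $c_3$.)
Otherwise, since the nodes $1,\dots,n-1$ are initial and $\varpi_1$ is
nef, the only arrow is $n-1\to n$. The direct image of
$\varpi_{n-1}-\varpi_n$ is $E^\vee$, so there is a non-zero map
$E\to\sO$. It is surjective, since otherwise $E$ would have a negative
quotient on some curve. Its kernel $E'$ is a quotient of $\bigwedge^2E$,
and so is nef.

We now make elementary modifications, as in \cite{La}. Let $\sE$ be the
given family on $S\times\Delta$ and $\sE_1$ the kernel of
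$\sE\to\sO_{S\times0}$. Its special fibre $E_1$ is an extension
$$0\to\sO\to E_1\to E'\to0,$$
so is another nef limit of $U^\vee$. Since $U$ has no cohomology, the
first direct image of $\sE^\vee$ on $\Delta$ has finite length. The
sequence $0\to\sE^\vee\to\sE_1^\vee\to\sO_{S\times0}\to0$ shows that this
length drops by one on passing to $\sE_1$. By induction, therefore, $E_1$
is $U^\vee$ or $U'^\vee\oplus\sO$.

In the first case $E'\cong U'^\vee$, for a suitable $v$. In the second
case note that every section of $U'^\vee$ has a zero, because every vector
in $v^\perp$ is orthogonal to some maximal isotropic subspace of
$v^\perp$. So the subbundle $\sO$ of $E_1$ projects isomorphically to the
summand $\sO$, and again $E'\cong U'^\vee$. Since $H^1(U'^\vee)=0$ we get
$E\cong U'^\vee\oplus\sO$.
\end{proof}

\begin{proposition}\label{spinor}
In type $D_n$, $n\ge3$, there is exactly one limit with $|\G|=2$, namely
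$\Fl(U'\oplus\sO)$.
\end{proposition}
\begin{proof}
This variety is a limit on which $\rho$ is nef. It is not $\sF$, by Lemma
\ref{aut}, and it has $n-1$ initial nodes. Up to isomorphism it does not
depend on $v$.

Conversely, we can suppose that the arrow is $n-1\to n$. By Lemma
\ref{flag}, $\sX=\Fl(\sE)$ over a smooth family with general fibre $S$.
Irreducible Hermitian symmetric spaces are rigid \cite{HM1}, so we can
take this family to be $S\times\Delta$. Since $\varpi_1$ is nef, Lemma
\ref{langton} applies.
\end{proof}

\section{Triality}
Now $G$ has type $D_4$, with central node $2$. The limit of type
$\mathfrak S_3$ will be a flag bundle over a ninefold that maps onto a
quadric cone.

\subsection{Preliminaries}\label{prelim}
Let $\OO$ be the complex octonions. For non-zero null elements $u$ and $y$
the spaces $K_u=\{y':uy'=0\}$ and $U_y=\{u':u'y=0\}$ are maximal
isotropic. The map $y\mapsto U_y$ identifies the null quadric $Q^6$ with
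the variety $S$ of $V=\OO$. We take $v=1$, so that
$U'=U\cap\ker\tr$.

Contracting $\a_1^\vee$ and $\a_2^\vee$ maps $\sF$ onto the ninefold
$\{([u],[y]):uy=0\}$. This is both $\P(U)\to S$ and $f:\P(K)\to Q^6$. Put
$h=\varpi_4$ and $\xi=\varpi_3$; these are the hyperplane classes in $u$
and $y$. Let $P$ be the direct image of $\varpi_2$. Comparing highest
weights gives
$$P\cong\Omega_{\P(U)/S}(2h)\cong\Omega_f(2\xi),$$
and shows that the direct image of $\varpi_1$ is $P^\vee(h+\xi)$. Since
$c_1(K)=-2h$ and $\ch_2(K)=0$, the Euler sequence gives
\begin{equation}\label{chern}
c_1(P)=2h+2\xi,\qquad\ch_2(P)=2h\xi.
\end{equation}
The anticanonical class of the ninefold is $4h+4\xi$. On $\sF=\Fl(P)$ the
class $\rho$ is the sum of the determinants of the universal quotients of
ranks $1$ and $2$.

Let $Q\subset Q^6$ be the five-dimensional quadric $\tr u=0$. On $Q$ the
bundle $K$ is the spinor bundle, about which we recall the following
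\cite{Ot1,Ot2}. It is simple, it has no sections and its twists have no
intermediate cohomology. It carries a symplectic form $\omega$ with values
in $\sO(-1)$. The bundle $K^\vee\cong K(1)$ is generated by its sections,
which form the spin representation $\OO$ of $\mathrm{Spin}_7$. A section
$e$ is nowhere zero if and only if it is not null, and $\mathrm{Spin}_7$
is transitive on the lines spanned by such sections. The stabilizer of $e$
is then $G_2$, so $\omega(e,\cdot):\OO\to H^0(\sO(1))$ is surjective with
kernel $\C e$.

Define $\s:\sO(-1)\to K$ by $u\mapsto\bar u$. By $G_2$-invariance we can
scale $\omega$ so that $\omega(\s,\cdot)=\tr$ on $Q$. We call
$\sO(-1)\subset\ker\tr\subset K$ the \emph{standard filtration}. Its
middle quotient is the Cayley bundle $C$, and $C^\vee=C(1)$. The facts
just recalled give
\begin{equation}\label{cayley}
H^0(C(1))=H^1(C(1))=0,\qquad H^1(C)=\C.
\end{equation}
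The bundle $\mathcal G=K(1)/\sO$ is globally generated, so it is the
unique non-split extension of $\sO(1)$ by $C(1)$. The bundle $C(2)$ is a
quotient of $\bigwedge^2\mathcal G$ and so is globally generated too.

\begin{lemma}\label{standard}
Every filtration of $K$ on $Q$ by subbundles with quotients of ranks
$1,2,1$ is conjugate under $\mathrm{Spin}_7$ to the standard one.
\end{lemma}
\begin{proof}
We have $c_4(K(j))=j(j-1)(j^2-j+1)h^4$ and $H^0(K)=0$. So the line
subbundle is $\sO(-1)$, and dually the line quotient is $\sO$. They are
given by non-null sections $e,e'$ with $\omega(e,e')=0$, so $e'\in\C e$.
\end{proof}

Next consider the family $\sY^1=\P(\tU)$ defined by \eqref{Utilde}, with
the bundle $P^1=(\tU/\sO(-h))^\vee(h)$. It maps to
$$\sQ=\{([u:z],t):u\bar u=0,\ \tr u=2tz\}\subset\P(\OO\oplus\C)\times\A^1.$$
The special fibre $Q_0$ is the cone over $Q$; let $o$ be its vertex. Over
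$\sQ-o$ we have $\sY^1=\P(K)$. There the projection $\tU\to U$ induces an
inclusion $\Omega_f(2\xi)\subset P^1$, whose cokernel is the line bundle
$\sO(h)$ on the divisor $t=0$. On this divisor the kernel of
$\Omega_f(2\xi)\to P^1$ is a subbundle $\sO(h)$. Such a subbundle is a
symplectic form on $K$; this one does not depend on $z$, so it is
$\omega$. Thus over $\sQ-o$ the bundle $P^1$ is
$$P(K,\omega):=\{\eta/t:\eta\in\Omega_f(2\xi),\
\eta|_{t=0}\in\sO(h)\,\omega\}.$$

On the special fibre $Y^1=\P(U'\oplus\sO)$, evaluation at $(0,1)$ gives
$\tau:P^1\to\sO(h)$, which extends the map to the cokernel above. Its zero
scheme is the fibre $\P(\sO)=S$ over $o$, and $P^1|_S=U'^\vee$.

Let $\tQ$ be the blow-up of $Q_0$ at $o$, with ruling $r:\tQ\to Q$ and
exceptional divisor $Q_o\cong Q$. Then $r^*\sO(1)=\sO(h-Q_o)$. The blow-up
of $Y^1$ along $S$ is $\P(r^*K)$. Its exceptional divisor is
$E=\P(U')=\P(K|_Q)$, and on $E$ the map $\tau$ induces the tautological
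surjection $\tau_E:U'^\vee\to\sO_Q(1)$.

\subsection{The key lemma}
By a \emph{null correlation bundle} on $\P^3$ we mean the quotient of
$\Omega(2)$ by a symplectic form. A pair $(\tK,P)$ is \emph{admissible} if
it has the following properties.
\begin{enumerate}
\item $\tK$ is a filtered bundle on $\tQ$ whose graded pieces, starting
with the subbundle, are $\sO(Q_o)$, $r^*C$ and $\sO(-h)$. Its restriction
to $Q_o$ is $K$ with the standard filtration.
\item $P$ is a bundle on $f:\P(\tK)\to\tQ$ with $c_1(P)=2h+2\xi$, where
$\xi$ is the tautological class. There is a surjection $P\to r^*\sO(1)$
whose restriction to $E$ is $\tau_E$ and whose kernel $N$ is a null
correlation bundle on every fibre of $f$.
\end{enumerate}

\begin{lemma}\label{key}
Any two admissible pairs are isomorphic. In an admissible pair $P$ is nef.
\end{lemma}
\begin{proof}
Given two bundles as in (1), consider the local filtered isomorphisms
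between them that are the identity on $Q_o$ and on the graded pieces.
These form a torsor under a sheaf of groups that is an extension of
$r^*C(1)^{\oplus2}$ by $\sO(h)$. Neither of these has any $H^1$, by
\eqref{cayley}. So $\tK$ is unique.

On each fibre $\Hom(\Omega(2),N)=\C$. So $N$ is, up to a line bundle from
$\tQ$, the quotient of $\Omega_f(2\xi)$ by a twisted symplectic form
$\omega$ on $\tK$. Since $\det\tK=r^*\sO(-2)$, this form is a section of
$\Lambda=\bigwedge^2\tK^\vee\otimes r^*\sO(-1)$. The graded pieces of
$\Lambda$, starting with the subbundle, are
$$r^*C(h),\qquad\sO^{\oplus2},\qquad r^*C(-Q_o).$$
So $H^0(\Lambda(-Q_o))=0$. Since $K$ is simple it follows that
$H^0(\Lambda)=\C\omega$. Comparing determinants now gives
$N=(\Omega_f(2\xi)/\omega)(E)$, so that $N$ is unique.

Write $\Lambda=\sO\omega\oplus\Lambda_0$. The pieces of $\Lambda_0$ are
$r^*C(h)$, $\sO$ and $r^*C(-Q_o)$. The last has no cohomology, and
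$h^1(r^*C(h))=h^1(C)+h^1(C(1))=1$. Since $H^0(\Lambda_0)=0$ we deduce that
$H^1(\Lambda_0)=0$. Now $Rf_*N=\Lambda_0(h)$, so the class of the
extension $P$ lies in $H^1(\Lambda_0(Q_o))$. This group injects into its
restriction to $Q_o$, where the class is prescribed up to a non-zero
scalar. So $P$ is unique.

The bundle $P$ is a quotient of $f^*W$, where $W=f_*P$. The pieces of $W$
are
$$r^*C(2h),\qquad\sO(h),\qquad r^*C(1),\qquad r^*\sO(1).$$
The fibre of $W$ at $[u]\in Q_o$ is the dual of $u^\perp\subset\ker\tr$,
so $W|_{Q_o}$ is globally generated. Since $C(1)$ has no sections, the
quotient of $W$ formed by the last two pieces does not split. So it is
$r^*\mathcal G$, which is nef. The piece $\sO(h)$ is nef, and
$r^*C(2h)=r^*C(2)\otimes\sO(2Q_o)$ is nef on every curve not contained in
$Q_o$. Hence $P$ is nef on every curve not contained in $E$. On $E$ it is
$U'^\vee$, which is globally generated.
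\end{proof}

\subsection{Existence}
\begin{proposition}\label{exists}
There is a limit of type $\mathfrak S_3$.
\end{proposition}
\begin{proof}
On $\sQ-o$ consider
$$\sO(-h)\xrightarrow{(\s,\,z,\,-t)}K\oplus\sO\oplus\sO(-h)
\xrightarrow{(\tr,\,-t,\,z)}\sO.$$
This is a complex, because $\tr\bar u=2tz$. The maps $\s$ and $\tr$ vanish
nowhere, so its cohomology $K'$ is a bundle of rank four. For $t\ne0$ it
is isomorphic to $K$. For $t=0$ give the middle term the symplectic form
$\omega(k,k')+pq'-qp'$, where $(k,p,q)$ denotes a typical element. The
second map is then the adjoint of the first, so $K'$ inherits a symplectic
form $\omega'$.

Where $z\ne0$ the map $k\mapsto(k,0,-\tr(k)/z)$ is an isomorphism from
$(K,\omega)$ to $(K',\omega')$. So we can glue $(\P(K'),P(K',\omega'))$,
which lies over $\sQ-o$, to the part of $(\sY^1,P^1)$ that lies over
$\{z\ne0\}$. Call the result $(\sY,P)$. It is smooth over $\A^1$. It is
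projective, because the classes $\xi$ glue to a class that is ample over
$\sQ$. The fibres of $\Fl(P)$ for $t\ne0$ are isomorphic to $\sF$.

Blow up the special fibre $Y$ along $S$. The result is $\P(\tK)$, where
$\tK$ is the cohomology on $\tQ$ of the complex above, with $t=0$ and with
$r^*K$ in place of $K$. The standard filtration induces a filtration of
$\tK$ with pieces
$$(r^*\sO(-1)\oplus\sO)/\sO(-h)=\sO(Q_o),\qquad r^*C,\qquad\sO(-h).$$
Nothing has been changed near $E$, so $(\tK,P)$ is admissible. By Lemma
\ref{key} the bundle $P$ is nef on $Y$. Hence $\rho$ is nef on
$X=\Fl(P|_Y)$.

Finally we find two independent $K_X$-trivial curves. On an isotropic line
in a general fibre of $Y\to Q_0$ the bundle $P$ is
$\sO(2)\oplus\sO^{\oplus2}$, so the line lifts to a curve with $\rho=0$
and $h=0$. The subbundle $\sO(Q_o)$ of $\tK$ gives a section over each
ruling with $h=1$ and $\xi=-1$. There $P$ is nef of degree zero, so is
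trivial, and the section lifts to a curve with $\rho=0$ and $h=1$.
\end{proof}

\subsection{Uniqueness}
Suppose that $X$ is any limit of type $\mathfrak S_3$, with path
$1\to3\to4$. By Lemma \ref{flag}, $\sX=\Fl(P)$ over a smooth family $\sY$
of ninefolds, where $P$ is the direct image of $\varpi_2$. On the special
fibre $Y$ the bundle $P$ and the classes $h$ and $h+\xi$ are nef.

We use Fujita's theorem \cite{Fu1} that an ample line bundle $L$ on an
integral projective variety of dimension $m$ is very ample if
$h^0(L)=m+L^m$. It shows that $h$ defines a contraction $f:Y\to Q_0$ onto
a quadric in $\P^7$, which we have yet to identify with the cone. The
class $\xi$ is $f$-ample. The prime divisor in $|\varpi_1-\varpi_3|$ gives
a map $\tau:P\to\sO(h)$ whose zero scheme $Z$ contains no divisor.

Put $\zeta=c_3(P^\vee(h))$. We can compute in cohomology on $\P(K)$, or on
$Y^1$, where $\zeta=[S]$. This gives
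$$\zeta h=0,\qquad\zeta\xi^6=2,\qquad\xi^7=0,$$
and shows that $\xi^6$ is twice an integral class. The cohomology of
$\P(K)$ is free over that of $Q^6$, so $\zeta$ is a non-zero multiple of
the primitive class of $Q^6$. The relation satisfied by $\xi$ then shows
that, with rational coefficients, $\xi^4$ lies in the ideal $(h,\zeta)$.
In particular $h\xi^4\in(h^2)$.

\begin{lemma}\label{vertex}
$Z$ is integral of dimension $6$ and is set-theoretically the fibre of $f$
over a point $o$. Over $Q_0-o$ the map $f$ is a $\P^3$-bundle with smooth
base, and $\ker\tau$ is a null correlation bundle on each fibre.
\end{lemma}
\begin{proof}
A subvariety of dimension $5$ that mapped onto a curve would have $h^2=0$
and $h\xi^4>0$. So only finitely many fibres have dimension greater than
$3$. Away from these, Fujita's lemma shows that the extension of $f$ to
$\sY$ is a $\P^3$-bundle.

On each of its fibres in $Y$ the bundle $P$ is a nef limit of $\Omega(2)$,
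and by semicontinuity it has a non-zero map to $\sO$. By Lemma
\ref{langton}, with $n=3$, it is the sum of $\sO$ and a null correlation
bundle. So $f_*P^\vee(h)$ is a line bundle on this open set, and there $Z$
is a divisor or is empty. Hence $Z$ lies in finitely many fibres.

Since $\xi^7=0$ we get $\dim Z\le6$. So $\tau$ is a regular section and
$[Z]=\zeta$. Each component of $Z$ has positive even degree with respect
to $\xi$, and the total degree is $2$. Since $Z$ is Cohen--Macaulay, it is
integral. Put $o=f(Z)$. A map from a nef bundle to $\sO$ on an irreducible
curve is zero or surjective, so $Z$ is the whole of the connected fibre
$f^{-1}(o)$. On any other fibre $h$ and $\zeta$ vanish, so $\xi^4$ does
too and the dimension is $3$.
\end{proof}

\begin{lemma}\label{blowup}
$Q_0$ is the cone over $Q$ with vertex $o$, and
$(Z,P|_Z)\cong(S,U'^\vee)$. The blow-up $\tY$ of $Y$ along $Z$ is
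$\P(\tK)$ for a bundle $\tK$ on $\tQ$ with $\tK|_{Q_o}=K$.
\end{lemma}
\begin{proof}
Each Schur power of $P$ is the direct image of a nef line bundle on $X$,
and so has no higher direct images under $f$. Tensor the Koszul complex of
$\tau$ with $\Sym^mP$. We find that $\Sym^mP|_Z$ has no higher cohomology
and that $f_*P\to H^0(Z,P)$ is surjective. The same complex shows that
$\chi(Z,\Sym^mP)$ can be computed on $Y^1$. So
$$h^0(Z,\Sym^mP)=h^0(S,\Sym^mU'^\vee)=h^0(Q,\sO(m)).$$
The tautological class $\varpi_2$ on $\P(P^\vee|_Z)$ is the pullback of an
ample line bundle under a Stein factorization, by the base point free
theorem on $X$. We have just seen that the target has dimension $5$,
degree $2$ and $7$ sections. By Fujita's theorem $P|_Z$ is globally
generated.

Let $\mathfrak m$ be the ideal of $o$. The map $\tau$ identifies $P|_Z$
with $\mathcal I_Z/\mathcal I_Z^2$, so
$\mathfrak m/\mathfrak m^2\to H^0(Z,P)$ is surjective. Hence
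$\mathfrak m\sO_Y=\mathcal I_Z$. Moreover the embedding dimension at $o$
is $7$, so $o$ is the unique singular point of $Q_0$ and $Q_0$ is the
cone.

The equation of the cone shows that $P^\vee|_Z$ is an isotropic subbundle
of $\sO^{\oplus7}$. So it is the pullback of $U'$ under a morphism
$Z\to S$. This morphism is finite and of degree one, because
$c_1(P|_Z)=2\xi$ and $\xi^6.Z=2$. So it is an isomorphism. Therefore $\tY$
is smooth and maps to $\tQ$, and the part over $Q_o$ is
$\P(U')=\P(K|_Q)$. Now apply Fujita's lemma with $L=\xi$.
\end{proof}

\begin{proposition}\label{unique}
There is only one limit of type $\mathfrak S_3$.
\end{proposition}
\begin{proof}
The canonical bundle formula gives $\det\tK=\sO(-2h)$ away from $Q_o$.
Restricting to $Q_o$ then gives $\det\tK=r^*\sO(-2)$. So $\tK$ has degree
zero on each ruling $\ell$. Since $h+\xi$ is nef, every summand of
$\tK|_\ell$ has degree at most $1$. The subbundles of degree $1$
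correspond to the curves in $Y$ over $\ell$ with $h=1$ and $\xi=-1$. On
these curves $P$ is trivial.

Suppose that $\tK|_\ell$ has two summands of degree $1$. They give a map
$\ell\times\P^1\to Y$ under which $h\xi$ has degree $1$, while $P$ is
pulled back from the second factor. This contradicts \eqref{chern}. So
there is at most one such curve over each ruling.

On the other hand the arrow $3\to4$ gives a divisor in $|\xi-h|$ that is
covered by curves with $h=1$ and $\xi=-1$. It meets $Z$ in dimension at
least $5$. Each of these curves that meets $Z$ lies over a ruling and
meets $Z$ only once. So there is such a curve over the general ruling, and
by semicontinuity over every ruling. Hence
$$\tK|_\ell\cong\sO(1)\oplus\sO^{\oplus2}\oplus\sO(-1)$$
for all $\ell$.

The relative Harder--Narasimhan filtration of $\tK$ therefore has pieces
$r^*A_1(h)$, $r^*A_2$ and $r^*A_3(-h)$, where the $A_j$ are bundles on $Q$
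of ranks $1,2,1$. By Lemma \ref{standard} we can assume that its
restriction to $Q_o$ is standard, so that the $A_j$ are $\sO(-1)$, $C$ and
$\sO$. On $\tY$ the map $\tau$ gives a surjection
$P\to\sO(h-E)=r^*\sO(1)$, and Lemmas \ref{vertex} and \ref{blowup} show
that $(\tK,P)$ is admissible. By Lemma \ref{key} this pair is unique. It
determines $Y$, which is the contraction of $\tY$ defined by $2h+\xi$, and
so it determines $X=\Fl(P)$.
\end{proof}

Theorem \ref{main} now follows from Theorem \ref{cone}, Lemma
\ref{product} and Propositions \ref{lines}, \ref{plane}, \ref{spinor},
\ref{exists} and \ref{unique}.

\end{document}
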